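\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title[Nodal solutions for Einstein--Yang--Mills equations]{Existence of nodal solutions for Einstein--Yang--Mills equations with gauge groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the static, spherically symmetric Einstein--Yang--Mills equations for a compact semisimple gauge group of rank $\ell$, with the principal action of the rotation group. For every nonzero $(n_1,\dots,n_\ell)\in\mathbb{N}^\ell$, we construct an asymptotically flat soliton, and asymptotically flat black holes of every horizon radius, whose $j$-th gauge amplitude has exactly $n_j$ zeros. The same holds in the presence of a dilaton with an arbitrary coupling constant. The black holes are found by an $\ell$-dimensional shooting method, applied to a regularized system which becomes hamiltonian once the metric has collapsed. The solitons are their limits as the horizon shrinks to a point.
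\end{abstract}

\maketitle

\section{Introduction}
This paper is about static equilibria of a self-gravitating Yang--Mills field. For the gauge group $SU(2)$, Bartnik and McKinnon \cite{BM} discovered numerically a sequence of globally regular equilibria, and the corresponding colored black holes were found soon afterwards (see \cite{VG} for a review). We treat gauge groups of any rank $\ell$, and we allow a dilaton $\phi$ with coupling constant $\gamma\geq0$.

The metric is sought in the form
\[
-NS^2dt^2+N^{-1}dr^2+r^2d\Omega^2,\qquad N=1-\frac{2m(r)}{r}.
\]
The gauge field is purely magnetic, and the rotations act through the principal embedding of $\mathfrak{su}(2)$. The field is then described by one real amplitude for each simple root, $w=(w_1,\dots,w_\ell)$, and the field equations are \cite{Ku,OK1,KKS}
\begin{equation}\label{eq:EYM}
\left\{\begin{aligned}
m'&=e^{2\gamma\phi}\Big(N\|w'\|^2+\frac{P(w)}{r^2}\Big)+\frac12r^2N\phi'^2,\\
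S'&=\Big(\frac2r e^{2\gamma\phi}\|w'\|^2+r\phi'^2\Big)S,\\
(e^{2\gamma\phi}NSw_j')'&=-\frac{e^{2\gamma\phi}S}{r^2}\,q_j(w)w_j,\qquad 1\leq j\leq\ell,\\
(r^2NS\phi')'&=2\gamma Se^{2\gamma\phi}\Big(N\|w'\|^2+\frac{P(w)}{r^2}\Big).
\end{aligned}\right.
\end{equation}
Here $\|p\|^2=\sum_jd_jp_j^2$ and
\begin{equation}\label{eq:Pq}
\begin{aligned}
P(w)&=\frac12\sum_jd_j(1-w_j^2)^2+\frac12\sum_{j<k}\nu_{jk}(w_j^2-w_k^2)^2,\\
q_j(w)&=1-w_j^2+\sum_{k\neq j}\frac{\nu_{jk}}{d_j}(w_k^2-w_j^2).
\end{aligned}
\end{equation}
The Einstein--Yang--Mills system is the case $\gamma=0$, $\phi=0$.

The constants are determined by the simple roots $\alpha_j$. Let $A_{jk}=2(\alpha_j,\alpha_k)/|\alpha_k|^2$ be the Cartan matrix and let the positive numbers $\lambda_j$ solve $\sum_kA_{jk}\lambda_k=2$. The amplitudes of \cite{Ku,OK1} are $\sqrt{\lambda_j}\,w_j$ and, up to the normalization of the invariant scalar product,
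\[
d_j=\frac{2\lambda_j}{|\alpha_j|^2},\qquad \nu_{jk}=-\frac12d_jA_{jk}\lambda_k\quad(j\neq k).
\]
For $SU(\ell+1)$, this gives $d_j=j(\ell+1-j)$, $\nu_{jk}=d_jd_k/2$ if $|j-k|=1$, and $\nu_{jk}=0$ otherwise. We will only use that
\[
d_j>0,\qquad \nu_{jk}=\nu_{kj}\geq0.
\]

We look for asymptotically flat solutions without magnetic charge: as $r\to\infty$,
\begin{equation}\label{eq:AF}
\begin{gathered}
m=M+O(r^{-1}),\qquad S=1+O(r^{-2}),\qquad \phi=O(r^{-1}),\\
|w_j|=1+O(r^{-1}),\qquad \|w'\|+|\phi'|=O(r^{-2}).
\end{gathered}
\end{equation}
The constant $M$ is the mass.

\begin{defn}
A \emph{black hole of radius} $r_h>0$ is an analytic solution of \eqref{eq:EYM} on $[r_h,\infty)$ which satisfies \eqref{eq:AF}, with $S>0$, $N(r_h)=0<N'(r_h)$ and $N>0$ on $(r_h,\infty)$. A \emph{soliton} is an analytic solution on $(0,\infty)$ with $N,S>0$ which satisfies \eqref{eq:AF} and is regular at the center, that is
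\begin{equation}\label{eq:center}
|w_j|=1+O(r^2),\quad m=O(r^3),\quad \|w'\|+|\phi'|+|S'/S|=O(r)\quad\text{as }r\to0.
\end{equation}
A solution is \emph{of type} $n=(n_1,\dots,n_\ell)\in\mathbb{N}^\ell$, where $\mathbb{N}=\{0,1,\dots\}$, if each $w_j$ has exactly $n_j$ zeros.
\end{defn}

For $\ell=1$ and $\gamma=0$, the existence of solitons and black holes of every type was proved by Smoller, Wasserman, Yau and McLeod \cite{SWYM,SW,SWY} and by Breitenlohner, Forg\'acs and Maison \cite{BFM}. These proofs shoot with a single parameter.

In higher rank, the local solutions and the a priori properties of global ones were studied by K\"unzle \cite{Ku} and by Oliynyk and K\"unzle \cite{OK1,OK2}. The computations of Kleihaus, Kunz, Sood and Wirschins \cite{KKS,KKSW} for $SU(3)$ and $SU(4)$ suggest that all types occur. Mavromatos and Winstanley \cite{MW} obtained $SU(\ell+1)$ black holes of infinitely many types. They could not prescribe the type, and they stated the expectation that every one is realized. Ruan \cite{Ru} proved this for $SU(3)$ black holes whose radius is not too small. To our knowledge, the only solitons of \eqref{eq:EYM} whose existence has been proved for $\ell\geq2$ are the rescaled $SU(2)$ solutions, for which $w_1^2=\dots=w_\ell^2$.

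For $\gamma>0$, solutions have been known numerically since \cite{LM}, and they have been constructed rigorously in the absence of gravity \cite{HMT,Ma}. With gravity, we know of no complete existence proof, even for $SU(2)$. The closest result is due to Oliynyk \cite{Ol}, who reduced the existence of $SU(2)$ solitons near the Newtonian limit to a nondegeneracy property of the linearized equations.

The obstacle to shooting with $\ell$ parameters is that \eqref{eq:EYM} is singular on the set $\{N=0\}$. A trajectory may reach this set before its amplitudes have had time to oscillate. The numbers of zeros are therefore useful only on a set of initial data whose shape is unknown.

We remove this obstacle with an idea that Le Treust \cite{LT} introduced for a Dirac equation with a singular nonlinearity, building on the shooting method of Balabane, Dolbeault and Ounaies \cite{BDO}. He switches off the friction term near the singular set, so that the system is hamiltonian there. This makes the shooting well posed, and it preserves both the energy identity and a lower bound on the speed of rotation. A bound on the number of turns then gives estimates which do not depend on the modification.

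In suitable variables, the Yang--Mills equation in \eqref{eq:EYM} is also a hamiltonian system with friction, and we switch off the friction once the metric has collapsed. The $\ell$ rotation angles become continuous functions on a whole cube of initial data, to which the Brouwer degree applies. Our main new estimate is that, although the friction changes sign and may be large, the Einstein equations force its modulus to be at most $1$ on average, whatever $\gamma$ is. This is below the critical damping $2$, so a small amplitude must keep oscillating. We deduce that the trajectories selected by the shooting never collapse, and hence solve the original equations.

Our results hold for all $\ell\geq1$, $\gamma\geq0$, $d_j>0$ and $\nu_{jk}=\nu_{kj}\geq0$.

\begin{thm}\label{thm:BH}
For every $n\in\mathbb{N}^\ell\setminus\{0\}$ and every $r_h>0$, system \eqref{eq:EYM} has a black hole of type $n$ and radius $r_h$.
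\end{thm}

The second theorem produces the solitons and relates them to the black holes.

\begin{thm}\label{thm:soliton}
For every $n\in\mathbb{N}^\ell\setminus\{0\}$, system \eqref{eq:EYM} has a soliton of type $n$. More precisely, any sequence of black holes of type $n$ whose radii tend to $0$ has a subsequence along which $(m,S,\phi,w)$ converges to a soliton of type $n$, uniformly on the compact subsets of $(0,\infty)$, and the masses converge to the mass of this soliton.
\end{thm}

The remaining type $n=0$ is realized by the Schwarzschild and Minkowski solutions. If the $n_j$ are pairwise distinct, no two amplitudes of our solutions are proportional. We make no claim of uniqueness; numerically, several branches coexist when some of the $n_j$ are equal \cite{KKSW}.

Section \ref{sec:prelim} introduces the regularized problem and gives the estimate on the rotation. The shooting is carried out in section \ref{sec:shoot}. Theorem \ref{thm:BH} is proved in section \ref{sec:BH}, and theorem \ref{thm:soliton} in section \ref{sec:soliton}. Two routine lemmas are proved in the appendix.

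\section{Notations and preliminary results}\label{sec:prelim}
We write $\sigma=1+\gamma^2$, $d_*=\min_jd_j$ and $K=[-1,1]^\ell$. Unless otherwise stated, constants depend only on $\gamma$, $(d_j)$ and $(\nu_{jk})$.

We first truncate the potential outside $K$. Fix a smooth function $\chi$ with $0\leq\chi'\leq1$, $\chi(s)=s$ for $s\leq2$ and $\chi'(s)=0$ for $s\geq3$. Except in \eqref{eq:EYM}, $P$ and $q_j$ will stand for
\begin{align*}
P(w)&=\sum_jd_j\int_1^{w_j^2}(\chi(s)-1)\,ds+\frac12\sum_{j<k}\nu_{jk}\big(\chi(w_j^2)-\chi(w_k^2)\big)^2,\\
q_j(w)&=1-\chi(w_j^2)+\chi'(w_j^2)\sum_{k\neq j}\frac{\nu_{jk}}{d_j}\big(\chi(w_k^2)-\chi(w_j^2)\big).
\end{align*}
These functions agree with \eqref{eq:Pq} in a neighborhood of $K$. The $q_j$ are bounded and, with $\beta=1+\max_j\sum_{k\neq j}\nu_{jk}/d_j$,
\begin{gather}
P\geq0,\qquad \partial_jP=-2d_jq_jw_j,\qquad q_j\geq1-\beta w_j^2,\label{eq:q1}\\
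q_j(w)<0\quad\text{if } w_j^2\geq3,\text{ or if }|w_j|=\max_k|w_k|>1.\label{eq:q2}
\end{gather}
For $w\in K$, we also have
\begin{gather}
q_j(w)\geq1-w_j^2\quad\text{if }|w_j|=\min_k|w_k|,\label{eq:q3}\\
P(w)\geq\frac{9d_*}{32}\quad\text{if }\min_k|w_k|\leq\frac12.\label{eq:Plow}
\end{gather}

As in \cite{BFM}, we use the independent variable $\tau$ given by $d\tau=dr/(r\sqrt N)$, and we denote $d/d\tau$ by a dot. The unknowns are $B$, $D$, $R$ and $w$. We set
\begin{gather*}
W=\frac{2\|\dot w\|^2}{R^2},\qquad V=\frac{2P(w)}{R^2},\qquad \kappa=\frac{\dot B}{B},\qquad b=\frac1B,\\
x=\kappa-b-D,\qquad X=x-\gamma^2D,\qquad f=\kappa-2X,
\end{gather*}
and we consider, for $a\in\R^\ell$ and $h>0$, the Cauchy problem
\begin{equation}\label{eq:cauchy}
\left\{\begin{aligned}
&\ddot B=(1+W)B, && B(0)=0,\quad \dot B(0)=1,\\
&\tfrac{d}{d\tau}(BD)=(W+V)B, && D(0)=0,\\
&\dot R=XR, && R(0)=h,\\
&\ddot w_j+f\dot w_j+q_j(w)w_j=0,\quad && w(0)=a,\quad\dot w(0)=0.
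\end{aligned}\right.
\end{equation}
We will check in section \ref{sec:BH} that this is \eqref{eq:EYM} with a horizon at $\tau=0$. In this correspondence, $x=\sqrt N$, $R=re^{-\gamma\phi}$, $\gamma D=\dot\phi$, and $B$ is proportional to $r\sqrt NS$. The relation $x=\kappa-b-D$ expresses the first integral which links the dilaton to the metric \cite[section 2.5]{KKS}.

In order to count zeros even when $a_j=0$, we also introduce the solution $u_j$ of
\begin{equation}\label{eq:u}
\ddot u_j+f\dot u_j+q_j(w)u_j=0,\qquad u_j(0)=1,\quad\dot u_j(0)=0.
\end{equation}

\begin{lem}\label{lem:local}
Problem \eqref{eq:cauchy}--\eqref{eq:u} has a unique solution on an interval $[0,\delta]$, where $\delta>0$ is locally uniform in $(a,h)$, and $w_j=a_ju_j$. The functions $B,\dot B,D,R,x,u,\dot u$ are continuous in $(\tau,a,h)$, and $x(0)=0$. If $a\in K$, the solution is analytic at $\tau=0$, with $B,D,x$ odd and $R,w$ even.
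\end{lem}

The proof is a contraction argument, given in the appendix. For $\tau>0$, the system is regular and reads
\begin{equation}\label{eq:auto}
\begin{gathered}
\dot\kappa=1+W-\kappa^2,\qquad \dot b=-\kappa b,\qquad \dot D=W+V-\kappa D,\\
\dot R=XR,\qquad \ddot w_j+f\dot w_j+q_j(w)w_j=0.
\end{gathered}
\end{equation}
We will use the two energies
\[
H=\|\dot w\|^2-P(w),\qquad E=\|\dot w\|^2+P(w).
\]
Thus $W-V=2H/R^2$ and $W+V=2E/R^2$. By \eqref{eq:q1},
\begin{equation}\label{eq:H}
\dot H=-2f\|\dot w\|^2.
\end{equation}

\begin{lem}\label{lem:constraint}
For $\tau>0$, the solution of \eqref{eq:cauchy} satisfies
\begin{gather}
W-V=2\kappa x-1-x^2-\gamma^2D^2,\label{eq:constraint}\\
\dot x=1-V-\kappa x=\tfrac12(1-x^2-W-V-\gamma^2D^2)=\kappa x-x^2-W-\gamma^2D^2.\label{eq:x}
\end{gather}
Moreover $B\geq\sinh\tau$, $\kappa>1$, $D\geq0$, $x<1$, and $x/B$ is nonincreasing.
\end{lem}

\begin{proof}
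The first expression for $\dot x$ follows from \eqref{eq:auto}. By \eqref{eq:H},
\[
\tfrac{d}{d\tau}(W-V)=2X(W+V)-2\kappa W.
\]
Hence $\Gamma=2\kappa x-1-x^2-\gamma^2D^2-W+V$ satisfies
\begin{equation}\label{eq:Gamma}
\dot\Gamma=-2\kappa\Gamma+2x(\dot\kappa-1-W+\kappa^2).
\end{equation}
The last term vanishes, so $B^2\Gamma$ is constant. It tends to $0$ with $\tau$. This proves \eqref{eq:constraint}, and the other two expressions for $\dot x$ follow.

The formulas
\[
B=\sinh\tau+\int_0^\tau\sinh(\tau-s)WB\,ds,\qquad \dot B-B=e^{-\tau}+\int_0^\tau e^{s-\tau}WB\,ds
\]
give $B\geq\sinh\tau$ and $\kappa>1$. The equation for $BD$ gives $D\geq0$. The last two assertions come from $\dot x\leq(1-x^2)/2$ and $\dot x\leq\kappa x$.
\end{proof}

\subsection{The regularized problem}
A solution of \eqref{eq:EYM} ends when $x$ vanishes, but the solution of \eqref{eq:cauchy} continues into the region $x<0$. We follow it a little further. Let $\tau_*$ be the first time at which $x=-1$, with $\tau_*=\infty$ if there is none. For $\tau>\tau_*$, we set
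\[
f=0,\qquad R=R(\tau_*),
\]
and we continue $w$ and $u$ as $C^1$ solutions of
\begin{equation}\label{eq:ham}
\ddot w_j+q_j(w)w_j=0,\qquad \ddot u_j+q_j(w)u_j=0.
\end{equation}
The functions $B,D,\kappa,x,X$ are not used after $\tau_*$, while $W,V,H,E$ keep their definitions. We call the result the \emph{regularized solution} with data $(a,h)$.

Identity \eqref{eq:H} and the relation $w_j=a_ju_j$ remain true. If $\mu=B/R^2$ on $[0,\tau_*]$ and $\mu=\mu(\tau_*)$ afterwards, then $\mu(0)=0$, $\mu>0$ for $\tau>0$, and
\begin{equation}\label{eq:div}
\tfrac{d}{d\tau}(\mu\dot w_j)=-\mu q_j(w)w_j.
\end{equation}

\subsection{Qualitative results}
In this subsection, we consider a regularized solution on its interval of definition. None of the constants depends on $(a,h)$. We begin with the estimate on the friction.

\begin{lem}\label{lem:friction}
The following properties hold.
\begin{enumerate}[(i)]
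\item For $0<\tau\leq\tau_*$, $0<\kappa+x\leq2\coth(\tau/2)$. For $1\leq\tau\leq\tau_*$, $\kappa\leq6$ and $D\leq7$. For all $\tau\geq1$, $|f|\leq14\sigma$.
\item For $1\leq s\leq t$,
\[
\int_s^t|f|\,d\tau\leq t-s+14\sigma.
\]
\item For $0\leq s\leq t$, $cR(s)\leq R(t)\leq e^{t-s}R(s)$, where $c=e^{-9\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $f=0$ and $R$ is constant after $\tau_*$, we may assume that all times are at most $\tau_*$. Then $|x|\leq1$ and $\xi=\kappa+x$ is positive. By \eqref{eq:auto} and the last expression in \eqref{eq:x},
\begin{equation}\label{eq:xi}
\dot\xi=1-\kappa^2+x(\kappa-x)-\gamma^2D^2\leq1-\frac{\xi^2}{4}.
\end{equation}
Comparing $\xi$ with $2\coth((\tau-\epsilon)/2)$ and letting $\epsilon\to0$, we get $\xi\leq2\coth(\tau/2)$. For $\tau\geq1$, this gives $\xi\leq5$, $\kappa\leq6$, $D\leq\kappa-x\leq7$ and $|f|\leq8+14\gamma^2$. This proves (i).

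Let $g=f-2b=2\sigma D-\kappa$. We insert $\kappa-x=D+b$ in \eqref{eq:xi} and use $\dot b=-\kappa b$ and $\kappa>1$:
\begin{align*}
\tfrac{d}{d\tau}(\xi+b)&=1-\kappa^2+\kappa D-(D+b)^2-\gamma^2D^2\\
&\leq1-\kappa^2+\kappa D-\sigma D^2=1-\kappa^2+\frac{\kappa^2-g^2}{4\sigma}\leq\frac{1-g^2}{4\sigma}.
\end{align*}
As $0<\xi+b\leq6$ for $\tau\geq1$, we obtain $\int_s^tg^2\leq t-s+24\sigma$. Point (ii) follows from $|f|\leq(1+g^2)/2+2b$ and $\int_1^\infty d\tau/\sinh\tau<1$.

The upper bound in (iii) holds because $X\leq x<1$. For the lower bound, $X=(\kappa-f)/2\geq(1-|f|)/2$, so $\int_s^tX\geq-7\sigma$ if $s\geq1$. If $t\leq1$, the second expression in \eqref{eq:x} gives
\begin{equation}\label{eq:Dstart}
\int_0^t\gamma^2D^2\,d\tau\leq t-2x(t)\leq3,
\end{equation}
so $\int_s^tX\geq-1-\sqrt3\gamma\geq-2\sigma$. The two cases together give (iii).
\end{proof}

The vector $(u_j,-\dot u_j)$ never vanishes. Let $\theta_j$ be its continuous argument, with $\theta_j(0)=0$.

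\begin{lem}\label{lem:rotation}
The function $\theta_j$ crosses the values $\pi/2+\pi\mathbb{Z}$ with derivative $1$. In particular $\theta_j>-\pi/2$, and $u_j$ has $\lfloor\theta_j(\tau)/\pi+1/2\rfloor$ zeros in $[0,\tau]$. For $1\leq s\leq t$,
\begin{equation}\label{eq:rotation}
\theta_j(t)-\theta_j(s)\geq\frac{t-s}{2}-7\sigma-\beta\int_s^tw_j^2\,d\tau.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:u} and \eqref{eq:q1},
\[
\dot\theta_j=\sin^2\theta_j+q_j(w)\cos^2\theta_j-f\sin\theta_j\cos\theta_j\geq1-\beta w_j^2-\frac{|f|}{2}.
\]
The equality gives the first assertion. The inequality and lemma \ref{lem:friction}(ii) give \eqref{eq:rotation}.
\end{proof}

The next lemma says that, after a collapse, $w$ stays away from the zeros of $P$.

\begin{lem}\label{lem:collapse}
If $V(t)<1$ for some $t>0$, then $t<\tau_*$, $x>0$ on $(0,t]$ and $\dot x(0)>0$.
\end{lem}

\begin{proof}
At any time $\tau\in(0,\tau_*]$ where $x\leq0$, \eqref{eq:constraint} gives $W-V\leq-1$. After $\tau_*$, the quantity $W-V=2H/R^2$ is constant. So $V(t)<1$ forces $t<\tau_*$ and $x(t)>0$. As $x/B$ is nonincreasing, $x>0$ on $(0,t]$ and $\dot x(0)=\lim_{\tau\to0}x/B>0$.
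\end{proof}

\subsection{Existence and continuity results}

\begin{lem}\label{lem:global}
For all $a\in\R^\ell$ and $h>0$, the regularized solution is defined on $[0,\infty)$. The functions $w$, $\dot w$ and $\theta_j$ are continuous in $(\tau,a,h)$.
\end{lem}

\begin{proof}
For $\tau\geq\delta$ and as long as $x\geq-1$, lemma \ref{lem:friction}(i) bounds $\kappa$, and hence $D$, $X$ and $f$. Since the $q_j$ are bounded, none of $\log B$, $\log R$, $u$, $\dot u$ can blow up in finite time. So the solution of \eqref{eq:cauchy} either is global with $x>-1$, or exists slightly beyond a finite $\tau_*$. The solutions of \eqref{eq:ham} are global, again because the $q_j$ are bounded.

If $\tau_*<\infty$, then $\dot x(\tau_*)\leq-\kappa-1<0$ by \eqref{eq:x}. Thus $\tau_*$ is a continuous function of $(a,h)$ with values in $(0,\infty]$. The continuity statement now follows from lemma \ref{lem:local} and from the continuity of the flows of \eqref{eq:auto} and \eqref{eq:ham}.
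\end{proof}

\section{The shooting method}\label{sec:shoot}
From now on, $n\in\mathbb{N}^\ell\setminus\{0\}$ is fixed and $|n|=\sum_jn_j$. We first shoot for a Neumann condition at a finite time $T$, and then let $T$ tend to infinity. When $T=\infty$, the notation $[s,T]$ means $[s,\infty)$.

\begin{defn}
For $T\in[2,\infty]$, $I_n(T)$ is the set of $(a,h)\in(0,1]^\ell\times(0,\infty)$ whose regularized solution has the following properties: $w\in K$ on $[0,T]$, each $w_j$ has exactly $n_j$ zeros in $[0,T]$, and $\dot w(T)=0$ if $T<\infty$. We write $I_n=I_n(\infty)$.
\end{defn}

\subsection{Main results}
We start with an elementary bound. Suppose that $w$ takes values in $K$ and solves
\begin{equation}\label{eq:YM}
\ddot w_j+f\dot w_j+q_j(w)w_j=0,\qquad |f|\leq14\sigma,
\end{equation}
on an interval $J$ of length $1$. Then, for any vertex $\omega\in\{-1,1\}^\ell$ of $K$,
\begin{equation}\label{eq:interp}
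\sup_J\|\dot w\|\leq C\sup_J\|w-\omega\|.
\end{equation}
Indeed, the mean value theorem gives this bound for $\dot w_j$ at one point of $J$. Since $|q_j(w)|\leq C\|w-\omega\|$, Gronwall's lemma extends it to $J$. In particular, there is a constant $C_1$ such that
\begin{equation}\label{eq:Ebound}
E\leq C_1\quad\text{on }[1,T],\quad\text{whenever }(a,h)\in I_n(T).
\end{equation}

We now show that, far from its zeros, a solution is almost at rest at a vertex of $K$.

\begin{lem}\label{lem:vacuum}
For every $\epsilon>0$, there is $L>0$ with the following property. If a regularized solution satisfies $w\in K$ and $w_1\cdots w_\ell\neq0$ on $[t-L,t+L]\subset[1,\infty)$, then $E(t)\leq\epsilon$.
\end{lem}

\begin{proof}
On an interval where $w_j$ has no zero, $\theta_j$ varies by less than $\pi$. If $J\subset[1,\infty)$ is such an interval, of length $L_0=2(7\sigma+\pi+1)$, then \eqref{eq:rotation} gives
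\begin{equation}\label{eq:notsmall}
\beta\int_Jw_j^2\,d\tau\geq1.
\end{equation}
Let $\mathcal W$ be the set of functions $w\in W^{2,\infty}(\R)$, with values in $[0,1]^\ell$, which solve \eqref{eq:YM} almost everywhere for some measurable $f$, and which satisfy \eqref{eq:notsmall} for all $j$ and all intervals $J$ of length $L_0$. This set is invariant under translations. It is compact in $C^1_{\rm loc}$, by \eqref{eq:interp}, Ascoli's theorem and weak-$*$ compactness of the coefficients $f$.

We claim that $\mathcal W$ contains only the constant $(1,\dots,1)$. Let $w\in\mathcal W$ and $z=\inf_{j,\tau}w_j(\tau)$. Replacing $w$ by a limit of translates, we may assume that $w_j(0)=z$ for some $j$, and then $\dot w_j(0)=0$. If $z=0$, uniqueness for the linear equation gives $w_j\equiv0$, contrary to \eqref{eq:notsmall}. If $0<z<1$, then $q_j(w)w_j>0$ near $\tau=0$ by \eqref{eq:q3}. The function $\dot w_j\exp\int_0^\tau f$ is then strictly decreasing near $0$, so $w_j$ takes values less than $z$, which is absurd. Hence $z=1$.

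If the lemma were false, there would be solutions and times $t_i$ satisfying its hypothesis with $L_i\to\infty$ and $E(t_i)>\epsilon$. Translate $t_i$ to $0$ and change the signs of the components to make them positive. A subsequence then converges in $C^1_{\rm loc}$ to an element of $\mathcal W$ with $E(0)\geq\epsilon$. This contradicts the claim.
\end{proof}

The following proposition shows that the regularization is inactive on $I_n(T)$ for large $T$, and that no zero can escape to infinity.

\begin{prop}\label{prop:far}
For every $\rho>0$, there is $\Lambda=\Lambda(n,\rho)\geq2$ with the following property. Let $(a,h)\in I_n(T)$, and let $\tau_0\geq0$ satisfy $R(\tau_0)\geq\rho$ and $\tau_0+\Lambda\leq T$. Then:
\begin{enumerate}[(i)]
\item the regularized solution solves \eqref{eq:cauchy} on $[0,T]$, with $x>0$ on $(0,T]$ and $\dot x(0)>0$;
\item $X\geq3/4$ on $[\tau_0+\Lambda,T]$;
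\item no $w_j$ vanishes on $[\tau_0+\Lambda,T]$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\delta=1/(12\sigma)$, and suppose that $W+V\leq\delta$ on an interval $[s,t]$ with $s\geq1$. By lemma \ref{lem:collapse}, $t<\tau_*$. Since $\kappa\geq1$ and $D\geq0$, \eqref{eq:auto} gives
\begin{equation}\label{eq:relax}
\tfrac{d}{d\tau}(\kappa-1)\leq W-2(\kappa-1),\qquad \dot D\leq W+V-D.
\end{equation}
Recall that $\kappa(s)\leq6$, $D(s)\leq7$ and $b\leq1/\sinh\tau$. So there is $L_1$, depending only on $\gamma$, such that $\kappa\leq1+\delta$, $D\leq2\delta$ and $b\leq\delta$ on $[s+L_1,t]$. As $X=\kappa-b-\sigma D$, we obtain
\begin{equation}\label{eq:flat}
X\geq\frac34\quad\text{and}\quad f\leq-\frac14\qquad\text{on }[s+L_1,t].
\end{equation}

\emph{Step 2.} By lemma \ref{lem:friction}(iii), $R\geq c\rho$ after $\tau_0$. Let $L$ be given by lemma \ref{lem:vacuum} for
\[
\epsilon=\min\Big\{\frac{\delta c^2\rho^2}{2},\frac{d_*}{16}\Big\}.
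\]
Choose $L_2>0$ with $c^2\rho e^{3L_2/4}\geq\sqrt{2C_1/\delta}$, and set
\[
\Lambda=1+(|n|+1)(2L+L_1+L_2+1).
\]
The amplitudes have $|n|$ zeros in all, so $[\tau_0+1,\tau_0+\Lambda]$ contains a closed interval of length $2L+L_1+L_2$ free of zeros. By lemma \ref{lem:vacuum}, it contains an interval $[s,s+L_1+L_2]$ on which $E\leq\epsilon$, and therefore $W+V\leq\delta$.

Step 1 gives $R(s+L_1+L_2)\geq c\rho e^{3L_2/4}$. By lemma \ref{lem:friction}(iii), $R^2\geq2C_1/\delta$ at all later times. With \eqref{eq:Ebound}, this shows that $W+V\leq\delta$ on the whole of $[s,T]$. Lemma \ref{lem:collapse} gives (i). Moreover \eqref{eq:flat} holds on $[t_1,T]$, where $t_1=s+L_1\leq\tau_0+\Lambda$. This gives (ii).

\emph{Step 3.} On $[t_1,T]$, we have $\dot H\geq\|\dot w\|^2/2$, and $H(t_1)\geq-\epsilon$. If $T<\infty$, then $H(T)=-P(w(T))\leq0$. If $T=\infty$, then $H\to0$ by lemma \ref{lem:vacuum}. In both cases,
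\begin{equation}\label{eq:budget}
H\geq-\frac{d_*}{16}\quad\text{on }[t_1,T],\qquad \int_{t_1}^T\|\dot w\|^2\,d\tau\leq\frac{d_*}{8}.
\end{equation}
Since $P(w(t_1))\leq\epsilon$, \eqref{eq:Plow} gives $|w_j(t_1)|>1/2$ for all $j$. Suppose that some $w_j$ vanishes in $[t_1,T]$. Then there is a subinterval $J$ on which $|w_j|$ goes from $1/2$ to $0$ without exceeding $1/2$. On $J$, we have $\|\dot w\|^2=H+P\geq7d_*/32>d_*/9$, so
\[
\int_J\|\dot w\|^2\,d\tau\geq\frac{\sqrt{d_*}}{3}\int_J\sqrt{d_*}\,|\dot w_j|\,d\tau\geq\frac{d_*}{6}.
\]
This contradicts \eqref{eq:budget} and proves (iii).
\end{proof}

\subsection{Topological results}
We use the finite-dimensional case of the continuation theorem of Leray and Schauder \cite{LS}. Let $U\subset\R^\ell$ be open and bounded, and let $\Phi:\overline U\times[h_1,h_2]\to\R^\ell$ be continuous, without zeros on $\partial U\times[h_1,h_2]$. If $\deg(\Phi(\cdot,h_1),U,0)\neq0$, then $\Phi^{-1}(0)$ contains a compact connected set which meets both $\{h=h_1\}$ and $\{h=h_2\}$. We call such a subset of $\R^\ell\times[h_1,h_2]$ a \emph{continuum from $h_1$ to $h_2$}.

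\begin{lem}\label{lem:degree}
Let $1+14\sigma+2\pi(|n|+1)\leq T<\infty$ and $0<h_1<h_2$. Then $I_n(T)$ contains a continuum from $h_1$ to $h_2$.
\end{lem}

\begin{proof}
We take $U=(0,2)^\ell$ and
\[
\Phi_j(a,h)=\theta_j(T)-n_j\pi.
\]
This map is continuous by lemma \ref{lem:global}. If $a_j=0$, then $w_j\equiv0$, and lemma \ref{lem:rotation} gives
\[
\theta_j(T)\geq-\frac\pi2+\frac{T-1}{2}-7\sigma>|n|\pi,
\]
so $\Phi_j>0$. If $a_j=2$, then \eqref{eq:q2} and \eqref{eq:div} show that $\dot w_j>0$ for $\tau>0$ as long as $w_j\geq\sqrt3$, hence for all $\tau>0$. Thus $\theta_j(T)\in(-\pi/2,0)$ and $\Phi_j<0$. So the linear homotopy from $\Phi(\cdot,h)$ to $a\mapsto(1-a_1,\dots,1-a_\ell)$ has no zero on $\partial U$, and the degree is $(-1)^\ell$.

It remains to see that every zero $(a,h)$ of $\Phi$ belongs to $I_n(T)$. We have $a_j>0$ and $\theta_j(T)=n_j\pi$. Hence $\dot w(T)=0$ and $w_j$ has exactly $n_j$ zeros in $[0,T]$. Suppose that the maximum of $|w_j(\tau)|$, over all $j$ and all $\tau\in[0,T]$, is larger than $1$, and let it be attained at $(j,t)$. Then $\mu\dot w_j$ vanishes at $t$, and $q_j(w)<0$ near $t$ by \eqref{eq:q2}. By \eqref{eq:div}, $|w_j|$ has a strict local minimum at $t$, a contradiction. So $w\in K$ on $[0,T]$.
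\end{proof}

\begin{prop}\label{prop:continuum}
For all $0<h_1<h_2$, the set $I_n$ contains a continuum from $h_1$ to $h_2$.
\end{prop}

\begin{proof}
Let $T_i\to\infty$, and let $\mathcal C_i\subset I_n(T_i)$ be given by lemma \ref{lem:degree}. These sets lie in $[0,1]^\ell\times[h_1,h_2]$. A subsequence therefore converges, for the Hausdorff distance, to a continuum $\mathcal C$ from $h_1$ to $h_2$.

Let $(a,h)\in\mathcal C$ be the limit of points $(a^i,h^i)\in\mathcal C_i$. By lemma \ref{lem:global}, its regularized solution satisfies $w\in K$ on $[0,\infty)$. We apply proposition \ref{prop:far} to $(a^i,h^i)$ with $\tau_0=0$ and $\rho=h_1$. The corresponding angles satisfy $|\theta_j^i-n_j\pi|<\pi/2$ on $[\Lambda,T_i]$. In the limit,
\[
|\theta_j-n_j\pi|\leq\frac\pi2\quad\text{on }[\Lambda,\infty).
\]
By the first assertion of lemma \ref{lem:rotation}, the inequality is strict on $(\Lambda,\infty)$, so $u_j$ has exactly $n_j$ zeros. Finally $a_j\neq0$, since otherwise $\theta_j$ would be unbounded by \eqref{eq:rotation}. Hence $(a,h)\in I_n$.
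\end{proof}

\section{Proof of the existence of black hole solutions to problem \eqref{eq:EYM}}\label{sec:BH}
We first record some uniform decay estimates. Let $(a,h)\in I_n$ and $R(\tau_0)\geq\rho$. By proposition \ref{prop:far} and lemma \ref{lem:friction}(iii), $R\geq c\rho e^{3(\tau-\tau_0-\Lambda)/4}$ for $\tau\geq\tau_0+\Lambda$. Using \eqref{eq:Ebound}, and then \eqref{eq:relax} and $b\leq1/\sinh\tau$, we get for these $\tau$
\begin{equation}\label{eq:tail}
W+V\leq Ce^{-3(\tau-\tau_0)/2},\qquad |\kappa-1|+|b|+|D|\leq Ce^{-(\tau-\tau_0)},
\end{equation}
where $C=C(n,\rho)$. Moreover $E\to0$ by lemma \ref{lem:vacuum}.

The rate of convergence of $w$, both at infinity and at the center, will come from the following comparison principle.

\begin{lem}\label{lem:comparison}
Let $w$ solve \eqref{eq:YM}, with $f$ continuous, on a closed half-line $J$. Assume that $1/2\leq w_j\leq1$ for all $j$, and that $v=\max_j(1-w_j)$ tends to $0$ at the infinite end of $J$. If $\eta\in C^2(J)$ is positive and
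\[
\ddot\eta+f\dot\eta\leq(2-3v)\eta,
\]
then $v/\eta$ is bounded on $J$.
\end{lem}

\begin{proof}
Choose $k>0$ such that $v\leq k\eta$ at the endpoint of $J$. If $v-k\eta$ takes a positive value, it has a positive interior maximum. At that point, choose $j$ with $1-w_j=v$. By \eqref{eq:q3},
\[
q_j(w)w_j\geq v(2-v)(1-v)\geq(2-3v)v.
\]
The function $y=1-w_j-k\eta$ also has a maximum there, so
\[
0\geq\ddot y+f\dot y\geq(2-3v)(v-k\eta)>0,
\]
which is impossible.
\end{proof}

We can now return to the variable $r$.

\begin{lem}\label{lem:back}
Let $(\kappa,b,D,R,w)$ solve \eqref{eq:auto} and \eqref{eq:constraint} on an interval $(\tau_-,\infty)$, with $x>0$ and $w\in K$. Assume that \eqref{eq:tail} holds for large $\tau$ and that $E\to0$. Then the formulas
\begin{equation}\label{eq:back}
\begin{gathered}
\phi=-\gamma\int_\tau^\infty D\,ds,\qquad r=Re^{\gamma\phi},\qquad N=x^2,\\
\log S=-\int_\tau^\infty\frac{W+\gamma^2D^2}{x}\,ds
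\end{gathered}
\end{equation}
define an analytic solution of \eqref{eq:EYM} which satisfies \eqref{eq:AF}. Moreover $\frac{d}{d\tau}\log(rxS)=\kappa$.
\end{lem}

\begin{proof}
We have $\dot r=xr>0$, so $r$ can be taken as the independent variable. Then
\[
W=2e^{2\gamma\phi}N\|w'\|^2,\qquad V=\frac{2e^{2\gamma\phi}P(w)}{r^2},\qquad \gamma D=rx\phi'.
\]
The identities \eqref{eq:x} follow from \eqref{eq:auto} and \eqref{eq:constraint}. The second of them gives
\[
m'=\frac{1-x^2}{2}-\dot x=\frac{W+V+\gamma^2D^2}{2},
\]
which is the first equation of \eqref{eq:EYM}. The second equation is the definition of $S$. The last identity in \eqref{eq:x} gives $\frac{d}{d\tau}\log(rxS)=\kappa$. Since
\[
e^{2\gamma\phi}NSw_j'=\frac{rxS}{R^2}\dot w_j,\qquad r^2NS\phi'=\gamma\,rxSD,
\]
the last two equations of \eqref{eq:EYM} follow from the equations for $w$ and $D$. The solution is analytic because $P$ and $q_j$ are polynomials near $K$.

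By \eqref{eq:tail}, each of $x$, $X$ and $-f$ is $1+O(e^{-\tau})$. So $r$ and $R$ are comparable to $e^\tau$. As $E\to0$, $w$ converges to a vertex of $K$, which we may take to be $(1,\dots,1)$ after changing signs. Lemma \ref{lem:comparison} applies near $+\infty$ with $\eta=e^{-\tau/2}$, so $v=O(e^{-\tau/2})$. It then applies with $\eta=e^{-\tau}-e^{-5\tau/4}$, because
\[
\ddot\eta+f\dot\eta-(2-3v)\eta=-\frac{13}{16}e^{-5\tau/4}+O(e^{-3\tau/2}).
\]
Thus $v=O(r^{-1})$, and $\|\dot w\|=O(r^{-1})$ by \eqref{eq:interp}. Together with $D=O(r^{-1})$, this gives $m'=O(r^{-2})$, $S'/S=O(r^{-3})$ and all the estimates in \eqref{eq:AF}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:BH}]
Let $(a,h)\in I_n$. By proposition \ref{prop:far}, lemma \ref{lem:back} applies on $(0,\infty)$, and $rxS$ is a positive multiple of $B$. By lemma \ref{lem:local} and since $\dot x(0)>0$, the functions $r,N,S,\phi,w$ are analytic functions of $\tau^2$ near $\tau=0$, with $S(0)>0$. Moreover $\ddot r(0)=\dot x(0)r(0)>0$, so $\tau^2$ is an analytic function of $r$. We have obtained a black hole of type $n$, with radius
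\[
r_h(a,h)=h\exp\Big(-\gamma^2\int_0^\infty D\,d\tau\Big)
\]
and $N'(r_h)=2\dot x(0)/r_h>0$.

It remains to prescribe the radius. For $h\geq\rho$, we bound $\gamma^2\int_0^\infty D$ by using \eqref{eq:Dstart} on $[0,1]$, $D\leq7$ on $[1,\Lambda]$, and \eqref{eq:tail} with $\tau_0=0$ on $[\Lambda,\infty)$. This gives a constant $c_1(n,\rho)\in(0,1)$ such that
\begin{equation}\label{eq:radius}
c_1(n,\rho)\,h\leq r_h(a,h)\leq h\qquad\text{for }(a,h)\in I_n,\ h\geq\rho.
\end{equation}
By continuous dependence on the data and the uniformity of \eqref{eq:tail}, the function $r_h$ is continuous on $I_n$.

Let $\rho>0$ be the desired radius. Proposition \ref{prop:continuum} gives a continuum in $I_n$ from $\rho$ to $\rho/c_1(n,\rho)$. By \eqref{eq:radius}, $r_h\leq\rho$ at one end of it and $r_h\geq\rho$ at the other. So $r_h=\rho$ at one of its points.
\end{proof}

The construction misses no black hole of type $n$, as the next lemma shows. Its proof is in the appendix.

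\begin{lem}\label{lem:converse}
Up to the signs of the $w_j$, every black hole of type $n$ is obtained from a point of $I_n$ through \eqref{eq:back}.
\end{lem}

\section{The soliton limit}\label{sec:soliton}
We need one more estimate, which prevents the zeros from following the horizon as it shrinks.

\begin{lem}\label{lem:small}
There is a constant $C_2$ such that $P(w)\leq C_2R^2$ on $[0,\infty)$ for all $(a,h)\in I_n$.
\end{lem}

\begin{proof}
Let $\tau\geq0$ and $J=[\tau,\tau+1]$. Since $0\leq x<1$, the second expression in \eqref{eq:x} gives $\int_J(W+V)\leq3$. By lemma \ref{lem:friction}(iii), $\int_JE\leq\frac32e^2R(\tau)^2$. On $K$, we have $|q_j|\leq C\sqrt P$, so $|\frac{d}{d\tau}P(w)|\leq CE$. Therefore
\[
P(w(\tau))\leq\int_J\Big(P(w)+\big|\tfrac{d}{d\tau}P(w)\big|\Big)\leq C_2R(\tau)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:soliton}]
Consider a sequence of black holes of type $n$ whose radii tend to $0$. Such sequences exist by theorem \ref{thm:BH}. After extraction and a fixed change of signs, lemma \ref{lem:converse} shows that they come from points $(a^i,h^i)\in I_n$. By \eqref{eq:radius}, $h^i\to0$.

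\emph{Step 1: the limit.} Fix $\rho>0$ with $C_2\rho^2\leq d_*/4$, and let $\Lambda=\Lambda(n,\rho)$. For $i$ large, $h^i<\rho$. Since $R\to\infty$ along each solution, there is a first time $\tau_i$ at which $R=\rho$. By lemma \ref{lem:friction}(iii), $\tau_i\geq\log(\rho/h^i)\to\infty$. By lemma \ref{lem:small} and \eqref{eq:Plow}, all the $w_j$ are larger than $1/2$ on $[0,\tau_i]$.

We translate the $i$-th solution so that $\tau_i$ becomes $0$. By proposition \ref{prop:far}, all its zeros now lie in $(0,\Lambda)$. By lemma \ref{lem:friction} and \eqref{eq:Ebound}, the functions $\kappa$, $D$, $\log R$, $w$ and $\dot w$ are bounded on each compact interval, uniformly for $i$ large. Moreover $b\leq1/\sinh(\tau+\tau_i)\to0$. A subsequence therefore converges in $C^2_{\rm loc}(\R)$ to a solution of \eqref{eq:auto} and \eqref{eq:constraint} on $\R$. This limit satisfies
\[
b=0,\qquad x\geq0,\qquad 1\leq\kappa\leq2,\qquad 0\leq D\leq7,\qquad w\in K,
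\]
where $\kappa\leq2$ comes from $\kappa+x\leq2\coth((\tau+\tau_i)/2)$. On $(-\infty,0]$, we have $w_j\geq1/2$. On $[\Lambda,\infty)$, we have $x\geq X\geq3/4$, and \eqref{eq:tail} holds with $\tau_0=0$. Lemma \ref{lem:vacuum}, applied before passing to the limit, shows that $E\to0$ as $\tau\to\pm\infty$.

If $x$ vanished at some time, the inequality $\dot x\leq\kappa x$ would force it to vanish at all later times. Hence $x>0$ on $\R$. Each $w_j$ is a nonzero solution of a linear equation, so its zeros are simple. By the $C^1_{\rm loc}$ convergence, there are exactly $n_j$ of them. Lemma \ref{lem:back} now gives a solution of \eqref{eq:EYM} of type $n$ which satisfies \eqref{eq:AF}.

\emph{Step 2: the center.} All the estimates in this step are for $\tau\to-\infty$, where $v=\max_j(1-w_j)$ tends to $0$. From \eqref{eq:auto} and \eqref{eq:x},
\[
\dot X=1-V-\gamma^2(W+V)-\kappa X,
\]
and therefore
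\[
\ddot R+f\dot R=\big(1-V-\gamma^2(W+V)-X^2\big)R\leq R.
\]
Since $2X+f=\kappa\leq2$, the function $\eta=Re^{\tau/4}$ satisfies
\[
\ddot\eta+f\dot\eta\leq\Big(1+\frac\kappa4+\frac1{16}\Big)\eta\leq\frac{25}{16}\eta.
\]
Lemma \ref{lem:comparison} gives $v=O(Re^{\tau/4})$. By \eqref{eq:interp} and $\dot R\leq R$, the same bound holds for $\|\dot w\|$. As $P\leq Cv^2$, we get $W+V=O(e^{\tau/2})$.

The functions $\kappa-1$ and $D$ are nonnegative and bounded. Integrating \eqref{eq:relax} from $-\infty$ shows that they are $O(e^{\tau/2})$. So each of $x$, $X$ and $-f$ is $1+O(e^{\tau/2})$, and $r$ and $R$ are comparable to $e^\tau$. In particular, $r$ ranges over $(0,\infty)$ and $v=O(e^{5\tau/4})$.

We apply lemma \ref{lem:comparison} once more, with $\eta=e^{2\tau}-e^{9\tau/4}$. This is allowed near $-\infty$ because
\[
\ddot\eta+f\dot\eta-(2-3v)\eta=-\frac{13}{16}e^{9\tau/4}+O(e^{5\tau/2}).
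\]
Hence $v$ and $\|\dot w\|$ are $O(r^2)$, and so is $W+V$. By \eqref{eq:relax} again, $\kappa-1$, $D$ and $1-x$ are $O(r^2)$. Now
\[
m=\frac{r(1-x^2)}2,\qquad w'=\frac{\dot w}{rx},\qquad \phi'=\frac{\gamma D}{rx},\qquad \frac{S'}S=\frac{W+\gamma^2D^2}{rx^2},
\]
and \eqref{eq:center} follows. The limit is a soliton of type $n$.

\emph{Step 3: convergence in the variable $r$.} The bounds \eqref{eq:tail} and $x\geq3/4$ on $[\Lambda,\infty)$ are uniform in $i$. By \eqref{eq:back}, the functions $\phi$, $r$, $N$ and $S$ converge locally uniformly in $\tau$. The limit $r$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$, so $(m,S,\phi,w)$ also converges locally uniformly in $r$. Finally,
\[
M=m\big|_{\tau=\Lambda}+\frac12\int_\Lambda^\infty rx\,(W+V+\gamma^2D^2)\,d\tau.
\]
Since $r\leq R\leq\rho e^\tau$ for $\tau\geq0$, the integrand is at most $Ce^{-\tau/2}$, uniformly in $i$. The masses converge by dominated convergence.
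\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of lemma \ref{lem:local}]
Let $p=\dot w$. Since $f=\frac{d}{d\tau}\log(B/R^2)$ and $BX=\dot B-1-\sigma BD$, problem \eqref{eq:cauchy} is equivalent to
\begin{gather*}
\frac{B}{\tau}=1+\frac1\tau\int_0^\tau(\tau-s)(1+W)B\,ds,\qquad R=h+\int_0^\tau XR\,ds,\\
w=a+\int_0^\tau p\,ds,\qquad p_j=-\frac{R^2}{B}\int_0^\tau\frac{B}{R^2}\,q_j(w)w_j\,ds,
\end{gather*}
where
\[
D=\frac1B\int_0^\tau(W+V)B\,ds,\qquad X=\frac1B\int_0^\tau(1+W)B\,ds-\sigma D.
\]
We view this as a fixed point problem for $(B/\tau,R,w,p)$ in a small closed ball of $C^0([0,\delta])$ centered at $(1,h,a,0)$. On this ball, $B(s)/B(\tau)$ is bounded and is a Lipschitz function of the unknown, uniformly for $0\leq s\leq\tau$. Each right-hand side therefore differs from its value at $0$ by $O(\delta)$ and has Lipschitz constant $O(\delta)$, locally uniformly in $(a,h)$. For $\delta$ small, the contraction principle gives existence, uniqueness and continuous dependence. The functions $D$, $X$ and $x$ are $O(\tau)$. The same argument applies to the linear problem \eqref{eq:u}, and uniqueness gives $w_j=a_ju_j$.

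If $a\in K$, then $P$ and the $q_j$ are polynomials near $a$. The same map is then a contraction on a ball of bounded holomorphic functions on $\{|\tau|<\delta\}$. It preserves the set where $B/\tau$, $R$, $w$ are even and $p$ is odd. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:converse}]
We first show that $w\in K$, as in \cite{Ku}. Otherwise, by \eqref{eq:AF}, $\max_j|w_j|$ has a maximum larger than $1$, attained for some $j$ at some $r_0\geq r_h$. Then $e^{2\gamma\phi}NSw_j'$ vanishes at $r_0$, and $q_j(w)<0$ near $r_0$ by \eqref{eq:Pq}. The third equation of \eqref{eq:EYM} shows that $|w_j|$ increases strictly to the right of $r_0$, a contradiction.

Since $r_h$ is a simple zero of $N$, we can set
\[
\tau=\int_{r_h}^r\frac{ds}{s\sqrt{N(s)}}\in[0,\infty),\qquad x=\sqrt N,\qquad R=re^{-\gamma\phi}.
\]
Let $B$ be the multiple of $rxS$ with $\dot B(0)=1$, let $\kappa=\dot B/B$, and let $D=B^{-1}\int_0^\tau(W+V)B\,ds$. The fourth equation of \eqref{eq:EYM} gives $\dot\phi=\gamma D$, so $\dot R=XR$ with $X=x-\gamma^2D$. The third gives the equation for $w$ in \eqref{eq:cauchy}. The first two give the last two expressions for $\dot x$ in \eqref{eq:x}, and hence \eqref{eq:constraint} and the first expression.

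Identity \eqref{eq:Gamma}, with $\Gamma=0$ and $x>0$, now yields $\ddot B=(1+W)B$. The function $\dot B-1-Bx-BD$ vanishes at $0$ and has zero derivative, so $x=\kappa-b-D$. Thus $(B,D,R,w)$ solves \eqref{eq:cauchy} with $a=w(r_h)$ and $h=R(0)$, and $\tau_*=\infty$. Since $w_j=a_ju_j$ has finitely many zeros, $a_j\neq0$, and we can make $a_j$ positive by changing the sign of $w_j$. Then $(a,h)\in I_n$, and \eqref{eq:back} holds because $\phi\to0$ and $S\to1$ at infinity.
\end{proof}

\end{document}
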